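\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\DeclareMathOperator{\En}{E}
\DeclareMathOperator{\TE}{TE}
\DeclareMathOperator{\HE}{HE}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

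\begin{document}

\title[Comparing Teichm\"uller potentials]
{Extremal mappings of tori via a comparison of Teichm\"uller potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farb and Looijenga showed that the distance in $X_n=\SL(n,\Rb)/\SO(n)$ solves two extremal problems for volume-preserving Lipschitz maps between flat tori. One concerns the total expansion $\TE$, the other the Hilbert-Schmidt expansion $\HE$. In both problems the extremal maps are exactly the affine ones.

We give a short, elementary proof of their theorem. The new point is that the first problem reduces to the second: $\HE(f)\le\TE(f)$ for every volume-preserving Lipschitz map $f$ on a closed Riemannian manifold of unit volume. The second problem is settled by one integral formula, which also serves to prove this inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_n=\SL(n,\Rb)/\SO(n)$, viewed as the set of positive definite symmetric $n\times n$ matrices $g$ with $\det g=1$. We give it the invariant Riemannian metric
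\[
\langle u,v\rangle_g=\tfrac14\tr(g^{-1}u\,g^{-1}v)
\]
and write $d_{X_n}$ for the resulting distance. A point $g$ determines a flat torus $(\Rb^n/\Zb^n,g)$ of volume one. Up to isometry, every marked flat $n$-torus $(\Tc,\Fc)$ of volume one comes from a unique $g$; here the marking $\Fc$ is a class of homotopy equivalences $\Rb^n/\Zb^n\to\Tc$.

Teichm\"uller \cite{Teich39} described $d_{X_2}$ by an extremal problem for maps between tori. Farb and Looijenga \cite{FL26} recently did this for every $n$, using two \emph{Teichm\"uller potentials}. The \emph{total expansion} $\TE$ is built from the $k$-dilatations $\Dil_k$, and the \emph{Hilbert-Schmidt expansion} $\HE$ from the energies $\En_k$. The definitions are recalled in \S\ref{sec:defs}. They treat the two potentials by separate arguments. We show that one argument is enough.

\subsection{Main theorem}
A Lipschitz map $f$ is called \emph{volume-preserving} if $|\det Df|=1$ almost everywhere. The following is \cite[Theorem 1.1]{FL26}. We include the uniqueness statement for the energies, which is announced there in a footnote without proof.

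\begin{theorem}[{\bf Farb--Looijenga}]\label{thm:main}
Let $n\ge1$, and let $\Fc$ be a homotopy class of maps $\Tc_0\to\Tc_1$ between flat $n$-tori whose absolute degree equals $\vol(\Tc_0)/\vol(\Tc_1)$.
\begin{enumerate}
\item Among the volume-preserving Lipschitz maps in $\Fc$, the affine maps minimize each of $\Dil_k$, $\En_k$, $\TE$ and $\HE$. For $\TE$, for $\HE$, and for $\En_k$ with $1\le k<n$, there are no other minimizers.
\item For any two marked flat $n$-tori $(\Tc_0,\Fc_0)$ and $(\Tc_1,\Fc_1)$ of volume one,
\[
d_{X_n}\big((\Tc_0,\Fc_0),(\Tc_1,\Fc_1)\big)=\min_h\TE(h)=\min_h\HE(h),
\]
where $h$ ranges over the volume-preserving Lipschitz maps in $\Fc_1\circ\Fc_0^{-1}$.
\end{enumerate}
\end{theorem}

When $\vol(\Tc_0)<1$, the quantity whose square root defines $\HE$ can be negative (Remark \ref{rem:sign}). In that case the assertion about $\HE$ is to be read as one about the real number $\HE^2$.

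Our proof rests on the following inequality, in which tori play no role.

\begin{theorem}[{\bf Comparison of the potentials}]\label{thm:compare}
Let $f:M\to N$ be a volume-preserving Lipschitz map between Riemannian $n$-manifolds, with $M$ closed and of volume one. Then
\[
\HE(f)\le\TE(f).
\]
Equality holds if and only if the singular values of $Df$ are constant almost everywhere.
\end{theorem}

Suppose that $\vol(\Tc_0)=1$, and that $f$ is volume-preserving and homotopic to the affine map $\Phi$. The assertions about the two potentials then come from the single chain
\begin{equation}\label{eq:chain}
\TE(\Phi)=\HE(\Phi)\le\HE(f)\le\TE(f),
\end{equation}
whose first inequality is strict unless $f$ is affine.

For comparison, the argument of \cite{FL26} first proves minimality for $\TE$. It then obtains uniqueness from von Neumann's trace inequality, a theorem on log-majorization and two lemmas. All of this is replaced here by the one summation by parts that proves Theorem \ref{thm:compare}. For $\HE$, \cite{FL26} quotes a monotonicity theorem of Borisov, Neff, Sra and Thiel \cite{BNST17}; we prove what is needed in Lemma \ref{lem:log}. We also avoid currents and Lipschitz homotopies. Beyond standard real analysis and linear algebra, we quote only the classical formula for $d_{X_n}$.

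\subsection{Dilatations, energies and potentials}\label{sec:defs}
The notions below are those of \cite{FL26}, restricted to the maps we need. The $k$-dilatations originate in work of Gromov \cite{Gr82} and Guth \cite{Gu13}.

\medskip\noindent{\bf Linear algebra.}
Let $A$ be a linear map between Euclidean spaces of dimension $n$, with singular values $\sigma_1\ge\dots\ge\sigma_n$. Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert-Schmidt norm. The singular values of $\wedge^kA$ are the products $\sigma_{i_1}\cdots\sigma_{i_k}$ with $i_1<\dots<i_k$. Hence
\begin{equation}\label{eq:linalg}
\|\wedge^kA\|=\sigma_1\cdots\sigma_k,\qquad
1+\sum_{k=1}^n\|\wedge^kA\|_{\HS}^2\,t^k=\prod_{k=1}^n(1+t\sigma_k^2).
\end{equation}

\medskip\noindent{\bf Polynomials.}
Call $P(t)=1+e_1t+\dots+e_nt^n$ \emph{admissible} if all $e_k\ge0$ and $e_n>0$. Factor it over $\Cb$ as $\prod_k(1+y_kt)$. Since $P$ has degree $n$ and no positive root, each $y_k$ lies in $\Omega:=\Cb\smallsetminus(-\infty,0]$. Using the principal logarithm on $\Omega$, put
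\[
S(P):=\tfrac14\sum_{k=1}^n(\log y_k)^2 .
\]
This number is real, because the non-real $y_k$ occur in conjugate pairs.

\begin{definition}[{\bf The two potentials}]
Let $f:M\to N$ be a volume-preserving Lipschitz map between Riemannian $n$-manifolds, with $M$ closed. Set $\Dil_0(f):=1$ and, for $1\le k\le n$,
\[
\Dil_k(f):=\esssup_{p\in M}\|\wedge^kDf_p\|,\qquad
\En_k(f):=\int_M\|\wedge^kDf\|_{\HS}^2 .
\]
These numbers are finite and positive, with $\Dil_n(f)=1$ and $\En_n(f)=\vol(M)$. So $P_f(t):=1+\sum_{k=1}^n\En_k(f)t^k$ is admissible. The potentials are given by
\[
\TE(f)^2:=\sum_{k=1}^n\Big(\log\frac{\Dil_k(f)}{\Dil_{k-1}(f)}\Big)^2,
\qquad \HE(f)^2:=S(P_f).
\]
\end{definition}

\subsection{Credits and computational resource disclosure}
Proposition \ref{prop:mean} is due to Farb and Looijenga \cite[\S2.2]{FL26}, and the case of $\Dil_1$ to Greenfield and Ji \cite{GJ21}. We keep the variance argument of \cite{FL26}, but compute the mean by the classical argument showing that minors are null Lagrangians; see \cite{Ball77}.

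The monotonicity in Lemma \ref{lem:log} is the sum of squared logarithms inequality of \cite{BNST17}. The idea of proving it by integrating $\log P(t)$ against $dt/t$ is Sra's \cite[\S2.1]{Sra19}, who treats positive $y_k$; we adapt it to complex $y_k$. Related integral representations appear in \cite{JM15,Sil15}. The convexity step in \S\ref{sec:compare} is the usual proof of the inequality of Hardy, Littlewood, P\'olya and Karamata \cite{HLP52,Kar32}.

What we believe to be new is Theorem \ref{thm:compare} and the resulting reduction of one extremal problem to the other. This note was written by Claude, an AI system. It relies on no machine computation.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Setup}
Write $\Tc_i=V_i/L_i$, where $L_i$ is a lattice in a Euclidean space $V_i$. The class $\Fc$ corresponds to a linear map $\varphi:V_0\to V_1$ with $\varphi(L_0)\subset L_1$. Each Lipschitz map $f\in\Fc$ has a lift
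\[
F=\varphi+u,\qquad u:V_0\to V_1\ \text{ Lipschitz and $L_0$-periodic},
\]
and $f$ is \emph{affine} precisely when $u$ is constant. We fix an affine $\Phi\in\Fc$. Its absolute degree is $|\det\varphi|\vol(\Tc_0)/\vol(\Tc_1)$, so the hypothesis of Theorem \ref{thm:main} says that $|\det\varphi|=1$. In particular $\Phi$ is volume-preserving.

\subsection{Minimizing $\Dil_k$ and $\En_k$}

\begin{proposition}[{\bf Averaging}]\label{prop:mean}
Let $f\in\Fc$ be Lipschitz and let $1\le k\le n$. The mean of $\wedge^kDf$ over $\Tc_0$ is $\wedge^k\varphi$. Consequently $\Dil_k(f)\ge\Dil_k(\Phi)$ and
\begin{equation}\label{eq:variance}
\En_k(f)=\En_k(\Phi)+\int_{\Tc_0}\|\wedge^kDf-\wedge^k\varphi\|_{\HS}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose orthonormal coordinates on $V_0$ and $V_1$. Up to sign, each matrix entry of $\wedge^kDf$ is the coefficient of $dx_1\wedge\dots\wedge dx_n$ in a form
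\[
dF_{i_1}\wedge\dots\wedge dF_{i_k}\wedge dx_{j_1}\wedge\dots\wedge dx_{j_{n-k}}.
\]
Suppose first that $u$ is smooth. Substitute $dF_i=d\varphi_i+du_i$ and expand. Since $u_i$ is a function on $\Tc_0$, every term containing some $du_i$ is exact on $\Tc_0$ and has integral zero. The one remaining term gives the corresponding entry of $\wedge^k\varphi$. For Lipschitz $u$, apply this to the mollifications of $u$. They are periodic, and their derivatives are uniformly bounded and tend to $Du$ almost everywhere, so dominated convergence finishes the computation.

The norm of a mean is at most the essential supremum of the norm, which gives the claim about $\Dil_k$. To get \eqref{eq:variance}, expand the square of $\wedge^k\varphi+(\wedge^kDf-\wedge^k\varphi)$; the cross term has integral zero.
\end{proof}

\subsection{A lemma on logarithms}

\begin{lemma}\label{lem:log}
If $P$ and $Q$ are admissible polynomials of degree $n$ with the same leading coefficient, then
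\[
S(P)-S(Q)=\frac12\int_0^\infty\log\frac{P(t)}{Q(t)}\,\frac{dt}{t}.
\]
In particular, if $P\ge Q$ on $(0,\infty)$, then $S(P)\ge S(Q)$, with equality only if $P=Q$.
\end{lemma}

\begin{proof}
Fix $y\in\Omega$, and let $z$ lie on the segment $[1,y]\subset\Omega$. As $t$ runs from $0$ to $\infty$, the point $w=(1+zt)/(1+t)$ moves along this segment from $1$ to $z$. Integrating $\frac1z\frac{d}{dt}\log w$ gives
\[
\frac{\log z}{z}=\int_0^\infty\Big(\frac1{1+zt}-\frac1{z(1+t)}\Big)dt .
\]
The integrand equals $(z-1)/\big(zw(1+t)^2\big)$, which is $O((1+t)^{-2})$ uniformly for $z\in[1,y]$. So we may integrate in $z$ from $1$ to $y$ under the integral sign:
\[
\tfrac12(\log y)^2=\int_0^\infty\Big(\frac{\log(1+yt)-\log(1+t)}{t}-\frac{\log y}{1+t}\Big)dt .
\]
Take real parts and sum over the numbers $y_k$ attached to $P$. As $\prod_k|1+y_kt|=P(t)$ and $\prod_k|y_k|=e_n$, we obtain
\[
2S(P)=\int_0^\infty\Big(\frac{\log P(t)-n\log(1+t)}{t}-\frac{\log e_n}{1+t}\Big)dt .
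\]
Now subtract the same formula for $Q$.
\end{proof}

\begin{remark}[{\bf The sign of $\HE^2$}]\label{rem:sign}
Let $f$ be volume-preserving and put $m=\vol(M)$. The inequality of arithmetic and geometric means gives $\En_k(f)\ge m\binom nk$. If $m\ge1$, then $P_f(t)\ge(1+m^{1/n}t)^n$, and Lemma \ref{lem:log} yields $\HE(f)^2\ge(\log m)^2/(4n)\ge0$. On the other hand, the identity map of a $2$-torus of area $\frac12$ has $y_1,y_2=(1\pm i)/2$, so that $\HE^2=\frac18(\log2)^2-\frac1{32}\pi^2<0$.
\end{remark}

\subsection{Comparing the potentials}\label{sec:compare}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Put
\[
\mu_k:=\log\frac{\Dil_k(f)}{\Dil_{k-1}(f)},\qquad Q(t):=\prod_{k=1}^n(1+te^{2\mu_k}).
\]
Then $S(Q)=\sum_k\mu_k^2=\TE(f)^2$, and both $Q$ and $P_f$ have leading coefficient $1$. By Lemma \ref{lem:log}, the inequality will follow once we show that $P_f(t)\le Q(t)$ for all $t>0$.

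Let $e^{\lambda_1}\ge\dots\ge e^{\lambda_n}$ be the singular values of $Df_p$. For almost every $p$, the partial sums
\[
s_k:=\sum_{j\le k}(\mu_j-\lambda_j)=\log\Dil_k(f)-\log\|\wedge^kDf_p\|
\]
are nonnegative, and $s_0=s_n=0$. The function $\psi(x)=\log(1+te^{2x})$ is strictly convex. Bounding it below by its tangent lines and summing by parts, we find
\begin{equation}\label{eq:abel}
\sum_{k=1}^n\big(\psi(\mu_k)-\psi(\lambda_k)\big)
\ge\sum_{k=1}^n\psi'(\lambda_k)(s_k-s_{k-1})
=\sum_{k=1}^{n-1}\big(\psi'(\lambda_k)-\psi'(\lambda_{k+1})\big)s_k\ge0 .
\end{equation}
Thus $\prod_k(1+te^{2\lambda_k})\le Q(t)$ almost everywhere. By \eqref{eq:linalg} and $\vol(M)=1$, the integral of the left side over $M$ is $P_f(t)$. So $P_f(t)\le Q(t)$.

If $\HE(f)=\TE(f)$, then $P_f=Q$ by Lemma \ref{lem:log}. Hence \eqref{eq:abel}, say for $t=1$, is an equality almost everywhere, and strict convexity gives $\lambda_k=\mu_k$ for all $k$. Conversely, if the $\lambda_k$ are constant almost everywhere, then $\mu_k=\lambda_k$ and $P_f=Q$.
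\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Part (1) of Theorem \ref{thm:main}]
Let $f\in\Fc$ be a volume-preserving Lipschitz map. Proposition \ref{prop:mean} shows that $\Phi$ minimizes $\Dil_k$ and $\En_k$.

\medskip\noindent{\bf The potential $\HE$.}
The polynomials $P_f$ and $P_\Phi$ both have leading coefficient $\vol(\Tc_0)$. For $t>0$, equation \eqref{eq:variance} gives
\[
P_f(t)\ge P_\Phi(t)+t\int_{\Tc_0}\|Du\|_{\HS}^2 .
\]
By Lemma \ref{lem:log}, $\HE(f)^2\ge\HE(\Phi)^2$. Equality forces $Du=0$ almost everywhere, so that $u$ is constant and $f$ is affine.

\medskip\noindent{\bf The potential $\TE$.}
Multiplying both metrics by the same constant changes no singular value, so we may assume that $\vol(\Tc_0)=1$. Theorem \ref{thm:compare}, applied to $\Phi$ and to $f$, now gives the chain \eqref{eq:chain}. We have just seen that its first inequality is strict unless $f$ is affine.

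\medskip\noindent{\bf Uniqueness for $\En_k$.}
Suppose that $\En_k(f)=\En_k(\Phi)$ with $1\le k<n$. By \eqref{eq:variance}, the map $B=\varphi^{-1}Df_p$ satisfies $\wedge^kB=\Id$ for almost every $p$. So $B$ preserves every $k$-dimensional subspace. Each line is an intersection of such subspaces, hence $B$ is a scalar. The periodic Lipschitz map $v=\varphi^{-1}\circ u$ therefore has $Dv=c\Id$ almost everywhere, for some function $c$. As $\partial_jv_i=0$ for $j\ne i$, each $v_i$ depends on $x_i$ alone. Then $c=v_1'(x_1)=v_2'(x_2)$ almost everywhere, so $c$ is constant. Thus $v$ is affine and periodic, hence constant, and $f$ is affine.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem \ref{thm:main}]
Use the markings to write $\Tc_i=(\Rb^n/\Zb^n,g_i)$, and take $\Phi$ to be the identity map. Its singular values are $e^{\lambda_k}$, where the $e^{2\lambda_k}$ are the eigenvalues of $C=g_0^{-1/2}g_1g_0^{-1/2}$. By Part (1) and \eqref{eq:chain}, both minima are equal to
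\[
\TE(\Phi)=\Big(\sum_k\lambda_k^2\Big)^{1/2}=\tfrac12\|\log C\|_{\HS}.
\]
This is the classical expression for $d_{X_n}(g_0,g_1)$. Indeed, for the metric $\tr(g^{-1}u\,g^{-1}v)$ on all positive definite matrices, the path $g_0^{1/2}C^sg_0^{1/2}$, $0\le s\le1$, is a shortest path from $g_0$ to $g_1$ and has length $\|\log C\|_{\HS}$ \cite[Theorem 6.1.6]{Bh07}. This path lies in $X_n$, and our normalization halves its length.
\end{proof}

\end{document}
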